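\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Exm}[Thm]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}_{\infty}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cusp}{Cusp}
\DeclareMathOperator{\Quinn}{Quinn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Quasi-inner automorphisms act freely]{A short proof that quasi-inner automorphisms act freely on cusps and elliptic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

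\begin{abstract}
Let $G=GL_2(A)$ be a Drinfeld modular group over a function field $K$, and let $\Quinn(G)$ be its normalizer in $GL_2(K)$ modulo $G$ and the scalars. Mason and Schweizer proved that $\Quinn(G)$ permutes the cusps and the elliptic points of $G$ freely. We give a short proof which needs no class groups, no description of the normalizer and no classification of the cusps or elliptic points. It rests on the observation that a normalizing matrix, divided by an eigenvalue, is integral with integral inverse. We also give direct proofs of their accompanying theorems on transitivity and on the quotient of the Bruhat-Tits tree.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global function field whose field of constants is $\FF_q$. Choose a place $\infty$ of $K$, of degree $\delta$, and let $A$ be the Dedekind ring of functions with no pole away from $\infty$. The \emph{Drinfeld modular group} $G=GL_2(A)$ acts by M\"obius transformations on $\PP^1(K)$ and on the Drinfeld half-plane $\Omega=C_\infty\setminus K_\infty$. Its orbits on $\PP^1(K)$ are the \emph{cusps}. Write $E(G)$ for the set of $\omega\in\Omega$ fixed by some non-scalar element of $G$. The orbits of $G$ on $E(G)$ are the \emph{elliptic points}, and they exist exactly when $\delta$ is odd. For the role of both in the theory of Drinfeld modular curves see \cite{Gekeler}.

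Let $\NN$ be the normalizer of $G$ in $GL_2(K)$. Mason and Schweizer \cite{MSquasi} call conjugation by an element of $\NN$ a \emph{quasi-inner} automorphism of $G$, and they put
$$\Quinn(G)=\NN/Z(K).G,$$
where $Z(K)$ is the group of scalar matrices. The rule $Gz\mapsto Gg(z)$ makes this group act on the set $\Cusp(G)$ of cusps and on the set $\Ell(G)$ of elliptic points. Our purpose is to give a simpler proof of their main result \cite[Theorem 1.1]{MSquasi}.

\begin{Thm}[Mason, Schweizer]\label{main}\leavevmode
\begin{itemize}
\item[(i)] For every $\delta$, the action of $\Quinn(G)$ on $\Cusp(G)$ is free.
\item[(ii)] For odd $\delta$, the action of $\Quinn(G)$ on $\Ell(G)$ is free.
\end{itemize}
\end{Thm}

The only earlier proof known to us is the original one, which translates the problem into ideal classes. Let $\tK=K.\FF_{q^2}$ and let $\tA$ be the integral closure of $A$ in $\tK$. That proof starts from Cremona's description of $\NN$ \cite{Cremona}, which identifies $\Quinn(G)$ with the $2$-torsion subgroup $\Cl(A)_2$ of the class group. It uses the parametrization of $\Ell(G)$ by the kernel of the norm $\ov{N}:\Cl(\tA)\to\Cl(A)$ \cite{Gekeler}, \cite{MSelliptic}, and it deduces the injectivity of $\Cl(A)\to\Cl(\tA)$ from a theorem on divisor classes \cite[Chapter 11]{Rosen}. A comparison of each matrix with its square then shows that both actions are translations.

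We look instead at a single matrix $g\in\NN$ with a fixed point, that is, with an eigenvector. Dividing $g$ by the eigenvalue gives an element of $GL_2(\tA)$. For a cusp this element is already in $G$. For an elliptic point we add it to its Galois conjugate to get an element of $G$. In either case $G$ contains a scalar multiple of $g$, which is the assertion. The only arithmetic input is that non-zero ideals of a Dedekind ring are invertible and that functions without poles are constant. For odd $\delta$ the argument gives freeness on the whole of $G\backslash\PP^1(\tK)$.

The tools are classical. Orders in matrix algebras are routinely recovered from their unit groups; see for example \cite[Lemma 2.1]{CN}. The link between automorphisms of matrix rings and invertible ideals goes back at least to Rosenberg and Zelinsky \cite{RZ}. Adding a conjugate is the usual device for proving Hilbert's Theorem 90, and here it takes the place of the injectivity theorem.

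The proof of Theorem \ref{main} is complete at the end of Section 3. The later sections recover the results which accompany it in \cite[Corollaries 1.2, 1.3 and Theorems 1.4--1.6]{MSquasi}. We group these into two statements, in the notation listed below.

\begin{Thm}[Mason, Schweizer]\label{orbits}\leavevmode
\begin{itemize}
\item[(i)] The cusps corresponding to $\Cl(A)_2$ form one $\Quinn(G)$-orbit.
\item[(ii)] If $\delta$ is odd, then $\Ell(G)^{=}$ is one $\Quinn(G)$-orbit.
\item[(iii)] If $\delta$ is odd and no class in $\ker\ov{N}$ has order $4$, then the action on the pairs $\{G\omega,G\ov{\omega}\}$ of distinct conjugate elliptic points is free.
\end{itemize}
\end{Thm}

\begin{Thm}[Mason, Schweizer]\label{graph}
The action of $\Quinn(G)$ on the quotient graph $G\backslash\TTT$ has the following properties.
\begin{itemize}
\item[(i)] It is free and transitive on the vertices $Gv$ with $G_v\cong GL_2(\FF_q)$.
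\item[(ii)] Each non-trivial element acts with order $2$, and preserves the isomorphism types of vertex and edge stabilizers.
\item[(iii)] It is free on the ends, and the ends corresponding to $\Cl(A)_2$ form one orbit.
\item[(iv)] If $\delta$ is odd and no class in $\ker\ov{N}$ has order $4$, then it is free on the vertices $Gv$ with $G_v\cong\FF_{q^2}^*$.
\end{itemize}
\end{Thm}

Our notation largely agrees with that of \cite{MSquasi}.

\medskip
\begin{tabular}{ll}
$K_\infty$, $\OO$ & the completion of $K$ at $\infty$ and its valuation ring;\\
$C_\infty$ & the completed algebraic closure of $K_\infty$;\\
$\tK$, $\tA$ & $K.\FF_{q^2}\subset C_\infty$ and the integral closure of $A$ in it;\\
$z\mapsto\ov{z}$ & the non-trivial automorphism of $\tK/K$;\\
$\varepsilon$ & a fixed element of $\FF_{q^2}\setminus\FF_q$;\\
$R$ & the ring $M_2(\tA)$, with matrix units $E_{ij}$;\\
$J(x)$ & the fractional $\tA$-ideal generated by the coordinates\\
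& of a non-zero column vector $x\in\tK^2$;\\
$\NN$ & the normalizer of $G$ in $GL_2(K)$;\\
$\ov{N}$ & the norm map $\Cl(\tA)\to\Cl(A)$;\\
$\Ell(G)^{=}$ & the set of $G\omega\in\Ell(G)$ with $G\omega=G\ov{\omega}$;\\
$\TTT$ & the tree of homothety classes of $\OO$-lattices in $K_\infty^2$;\\
$G_w$ & the stabilizer in $G$ of a vertex or edge $w$ of $\TTT$.
\end{tabular}

\section{Quasi-inner automorphisms}

We use the basic properties of constant field extensions \cite[Chapter 8]{Rosen}. The ring $\tA$ is Dedekind and $\tA\cap K=A$, so that
\begin{equation}\label{meet}
GL_2(\tA)\cap GL_2(K)=G.
\end{equation}
If $\delta$ is odd, only one place of $\tK$ lies above $\infty$. The divisor of a unit of $\tA$ is then supported at that place and has degree zero, so $\tA^*=\FF_{q^2}^*$. In the same way $A^*=\FF_q^*$ for every $\delta$.

\begin{Lem}\label{ring}
If $g\in\NN$, then $gM_2(A)=M_2(A)g$ and $gR=Rg$.
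\end{Lem}

\begin{proof}
The $A$-span of $G$ is a ring containing $E_{12}=(I+E_{12})-I$, likewise $E_{21}$, and hence their products $E_{11}$ and $E_{22}$. So $G$ spans $M_2(A)$ over $A$, and $R$ over $\tA$. Conjugation by $g$ preserves both spans.
\end{proof}

\begin{Lem}\label{eigen}
Let $g\in\NN$ and suppose that $gx=\lambda x$, where $0\neq x\in\tK^2$. Then $\lambda^{-1}g\in GL_2(\tA)$.
\end{Lem}

\begin{proof}
Put $M=\lambda^{-1}g$ and $J=J(x)$, so that $Mx=x$ and $Rx=J\oplus J$. By Lemma \ref{ring},
$$M(J\oplus J)=MRx=RMx=Rx=J\oplus J.$$
Multiplying by $J^{-1}$ gives $M(\tA\oplus\tA)=\tA\oplus\tA$.
\end{proof}

\begin{Lem}\label{descent}
Let $\delta$ be odd. If $g\in GL_2(K)$, $\lambda\in\tK^*$ and $M=\lambda^{-1}g\in GL_2(\tA)$, then $g\in Z(K).G$.
\end{Lem}

\begin{proof}
We have $\ov{M}=\rho M$, where $\rho=\lambda/\ov{\lambda}$. Both $M$ and $\ov{M}$ lie in $GL_2(\tA)$, so $\rho\in\tA^*=\FF_{q^2}^*$. Replacing $\lambda$ by $\varepsilon\lambda$ if necessary, we may assume that $\rho\neq-1$. Then $1+\rho$ is a non-zero constant, and
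$$(\lambda^{-1}+\ov{\lambda}^{\,-1})\,g=M+\ov{M}=(1+\rho)M\in GL_2(\tA).$$
The left side is a $K$-multiple of $g$, and it lies in $G$ by \eqref{meet}.
\end{proof}

\section{Action on cusps and elliptic points}

About elliptic elements we need only know that they lie in $\tK$. This is known \cite[Lemma 2.2]{MSelliptic}, and we include a proof.

\begin{Lem}\label{elliptic}
Let $h=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in G$ be non-scalar and fix $\omega\in\Omega$. Then its eigenvalue $\eta=c\omega+d$ lies in $\FF_{q^2}\setminus\FF_q$, and $\omega=(\eta-d)/c\in\tK$.
\end{Lem}

\begin{proof}
Since $h$ is non-scalar and $\omega\notin K$, we have $c\neq0$. So $\eta\notin K_\infty$, and the characteristic polynomial of $h$ is irreducible over $K_\infty$. Its roots therefore have the same absolute value, which is $1$ because $\det h\in\FF_q^*$. Thus $\tr h\in A$ has no pole at $\infty$, and so it lies in $\FF_q$. Hence $\eta$ is quadratic over $\FF_q$.
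\end{proof}

By this lemma $\Ell(G)\subseteq G\backslash\PP^1(\tK)$, so Theorem \ref{main} is contained in the following.

\begin{Thm}\label{free}
The action of $\Quinn(G)$ on $G\backslash\PP^1(K)$ is free. If $\delta$ is odd, so is its action on $G\backslash\PP^1(\tK)$.
\end{Thm}

\begin{proof}
An element of $\Quinn(G)$ which fixes $Gz$ has a representative $g\in\NN$ with $g(z)=z$. A column $x$ of homogeneous coordinates of $z$ then satisfies $gx=\lambda x$, and $\lambda^{-1}g\in GL_2(\tA)$ by Lemma \ref{eigen}. If $z\in\PP^1(K)$, then $\lambda\in K^*$, and $g\in Z(K).G$ by \eqref{meet}. If $\delta$ is odd, then $g\in Z(K).G$ by Lemma \ref{descent}.
\end{proof}

\section{Action on ideal classes}

Lemma \ref{ring} also yields the description of these actions by ideal classes. For $g\in\NN$ let $\qq(g)$ be the fractional $A$-ideal generated by the entries $g_{jk}$. By that lemma $gM_2(A)$ is the two-sided $M_2(A)$-module generated by $g$. Since $E_{ij}gE_{kl}=g_{jk}E_{il}$, it follows that
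\begin{equation}\label{content}
gM_2(A)=\qq(g)M_2(A)\quad\text{and}\quad gR=\qq(g)R.
\end{equation}
A first consequence is the known structure of $\Quinn(G)$ \cite{Cremona}, \cite{RZ}.

\begin{Prop}\label{class}
The map $g\mapsto[\qq(g)]$ induces an isomorphism from $\Quinn(G)$ onto $\Cl(A)_2$.
\end{Prop}

\begin{proof}
Put $\Lambda=A\oplus A$. By \eqref{content}, $g\Lambda=\qq(g)\Lambda$. Hence $\qq$ is multiplicative, $\qq(g)^2=(\det g)A$, and $\qq(g)=sA$ exactly when $s^{-1}g\in G$. For surjectivity let $\fa^2$ be principal. Steinitz's isomorphism $\fa\oplus\fa\cong A\oplus\fa^2$ gives $g\in GL_2(K)$ with $g\Lambda=\fa\Lambda$. As $G$ is the stabilizer of both $\Lambda$ and $\fa\Lambda$, we have $g\in\NN$ and $\qq(g)=\fa$.
\end{proof}

For $z\in\PP^1(\tK)$ with coordinate vector $x$, the class $[J(x)]\in\Cl(\tA)$ depends only on $Gz$. For $z\in\PP^1(K)$ we can use $A$-ideals instead, and this gives the classical bijection $\Cusp(G)\leftrightarrow\Cl(A)$. The next result contains the multiplication laws \cite[Theorems 4.7, 6.1]{MSquasi}.

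\begin{Prop}\label{mult}
For $g\in\NN$ and $0\neq x\in\tK^2$ we have $J(gx)=\qq(g)J(x)$. For $x\in K^2$ the same holds with $A$-ideals.
\end{Prop}

\begin{proof}
By Lemma \ref{ring} and \eqref{content}, $Rgx=gRx=\qq(g)Rx$. For the second statement replace $R$ by $M_2(A)$.
\end{proof}

Theorem \ref{orbits}(i) follows at once from these two propositions.

\begin{Lem}\label{four}
Let $\delta$ be odd. If some $g\in\NN\setminus Z(K).G$ preserves $\{\omega,\ov{\omega}\}$, where $\omega\in E(G)$, then $\ker\ov{N}$ contains a class of order $4$.
\end{Lem}

\begin{proof}
By Theorem \ref{free}, $g(\omega)=\ov{\omega}$. In the notation of Lemma \ref{elliptic} let $J=(\eta-d)\tA+c\tA$. Since $(\eta-d)(\ov{\eta}-d)=-bc$, the ideal $J\ov{J}$ is generated by
$$bc,\quad c^2,\quad c(\eta-d),\quad c(\ov{\eta}-d).$$
As $\eta-\ov{\eta}$ is a unit, $J\ov{J}=c\tA$. So $[J]\in\ker\ov{N}$ and $[\ov{J}]=[J]^{-1}$. Proposition \ref{mult} now gives $[J]^{-2}=[\qq(g)\tA]$, whence $[J]^4=1$. If $[J]^2=1$, then $\qq(g)\tA=\lambda\tA$ for some $\lambda$, and $\lambda^{-1}g\in GL_2(\tA)$ by \eqref{content}. This contradicts Lemma \ref{descent}.
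\end{proof}

An element of $\Quinn(G)$ which fixes $\{G\omega,G\ov{\omega}\}$ has a representative sending $\omega$ into $\{\omega,\ov{\omega}\}$. This representative commutes with Galois conjugation, so it preserves that set. Theorem \ref{orbits}(iii) follows.

\section{Action on finite subgroups and the quotient graph}

The two remaining transitivity statements have a common source.

\begin{Lem}\label{finite}
Let $H$ be a finite subgroup of $G$ which spans $M_2(K)$ over $K$. Then $H\leq gGL_2(\FF_q)g^{-1}$ for some $g\in\NN$.
\end{Lem}

\begin{proof}
The traces of elements of $H$ lie in $K$ and are sums of roots of unity, so they lie in $\FF_q$. Let $S$ be the $\FF_q$-algebra spanned by $H$, and choose a basis $h_1,\dots,h_4$ of $M_2(K)$ from $H$. The trace form is non-degenerate, so $X\mapsto(\tr(Xh_i))_i$ embeds $S$ in $\FF_q^4$. Hence $S\otimes_{\FF_q}K=M_2(K)$, and $S$ is central simple. By Wedderburn's theorems $S\cong M_2(\FF_q)$. By the Skolem-Noether theorem $S=gM_2(\FF_q)g^{-1}$ for some $g\in GL_2(K)$.

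Since $S\subset M_2(A)$, conjugation by $g$ maps $M_2(A)$ into itself. This $A$-linear map has determinant $1$, so it is onto. Therefore $g\in\NN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbits}(ii)]
The set $\Ell(G)^{=}$ is $\Quinn(G)$-invariant. It contains $G\varepsilon$, because $\FF_{q^2}\setminus\FF_q$ is a single $GL_2(\FF_q)$-orbit of elliptic elements.

Let $G\omega\in\Ell(G)^{=}$, let $x\in\tK^2$ be a coordinate vector of $\omega$, and let $H$ be the stabilizer in $G$ of $\{\omega,\ov{\omega}\}$. In the basis $x,\ov{x}$, the elements of $H$ fixing $\omega$ have the form $\mathrm{diag}(\eta,\ov{\eta})$ with $\eta\in\FF_{q^2}^*$, by Lemma \ref{elliptic}. So $H$ is finite. It contains a non-scalar diagonal element $h$ and an antidiagonal element $\gamma$, and $I,h,\gamma,\gamma h$ are linearly independent. Lemma \ref{finite} gives $g\in\NN$ with $g^{-1}hg\in GL_2(\FF_q)$. Then $g^{-1}(\omega)\in\FF_{q^2}\setminus\FF_q$ by Lemma \ref{elliptic}, and so $G\omega=Gg(\varepsilon)$.
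\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
(i) Let $v_s$ be the class of $\OO\oplus\OO$. An element of $G$ has determinant in $\FF_q^*$, so if it fixes a vertex then it preserves each lattice in that class. Thus $G_{v_s}=GL_2(A\cap\OO)=GL_2(\FF_q)$. A lattice preserved by this group is a module over its $\OO$-span $M_2(\OO)$, and is therefore a multiple of $\OO\oplus\OO$. So $GL_2(\FF_q)$ fixes no vertex other than $v_s$.

Suppose that $G_v\cong GL_2(\FF_q)$, and let $p$ be the characteristic. This group has more than one Sylow $p$-subgroup, so it cannot be triangularized over an algebraic closure of $K$. By Burnside's theorem it spans $M_2(K)$. Lemma \ref{finite} and a comparison of orders give $G_v=gGL_2(\FF_q)g^{-1}$ with $g\in\NN$. Hence $v=g(v_s)$, which proves transitivity.

If $g\in\NN$ fixes $v_s$, then it normalizes $GL_2(\FF_q)$ and hence $M_2(\FF_q)$. By the Skolem-Noether theorem there is $\gamma\in GL_2(\FF_q)$ for which $\gamma^{-1}g$ centralizes $M_2(\FF_q)$, and is therefore scalar. This proves freeness.

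(ii) A non-trivial element has order $2$ by Proposition \ref{class}, and it moves $Gv_s$ by (i). Moreover $G_{g(w)}=gG_wg^{-1}$ for every vertex or edge $w$.

(iii) The ends of $\TTT$ are $GL_2(K_\infty)$-equivariantly identified with $\PP^1(K_\infty)$. By a theorem of Serre \cite[Chapter II, Theorem 9]{Serre}, projection induces a bijection from $G\backslash\PP^1(K)$ onto the set of ends of $G\backslash\TTT$. This bijection commutes with $\NN$, so Theorems \ref{main}(i) and \ref{orbits}(i) apply.

(iv) Let $h$ generate $G_v\cong\FF_{q^2}^*$. Then $h$ is diagonalizable with eigenvalues in $\FF_{q^2}$. They do not both lie in $\FF_q$, so they are distinct and conjugate. Hence $G_v$ has exactly two fixed points $\omega,\ov{\omega}$, and these lie in $\tK\setminus K$, which is contained in $\Omega$ because $\delta$ is odd. Any $g\in\NN$ fixing $v$ normalizes $G_v$, and so preserves $\{\omega,\ov{\omega}\}$. By Lemma \ref{four}, $g\in Z(K).G$.
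\end{proof}

\section{An example}

The parity of $\delta$ enters the proof of Theorem \ref{free} only through the units of $\tA$. The case considered in \cite[Examples 2.7, 5.7]{MSquasi} shows what happens when there are non-constant units.

\begin{Exm}
Let $h\in GL_2(\FF_q)$ have irreducible characteristic polynomial $\pi(t)=(t-\eta)(t-\ov{\eta})$. Take $K=\FF_q(t)$ and let $\infty$ be the zero of $\pi$, so that $\delta=2$. Put $g=tI-h$, which has determinant $\pi$.

The entries of $gE_{ij}g^{-1}$ and $g^{-1}E_{ij}g$ have the form $f/\pi$, with $f$ a polynomial of degree at most $2$. They lie in $A$, so $g\in\NN$. Since $\pi$ is not a constant times a square, $g\notin Z(K).G$. Yet $g$ fixes both fixed points of $h$ in $\PP^1(\tK)$. Lemma \ref{eigen} still applies with $\lambda=t-\eta$, but the unit $\rho=(t-\eta)/(t-\ov{\eta})$ is not constant. So the hypothesis on $\delta$ cannot be removed from Lemma \ref{descent} or from the second part of Theorem \ref{free}.
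\end{Exm}

\end{document}
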